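\documentclass[letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\makeatletter
\let\c@equation\c@theorem
\makeatother
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Tb}{\overline{\mathcal{T}}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\hit}{\mathcal{E}}
\newcommand{\jac}{\mathcal{R}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\tw}{\mathsf{T}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\ip}[1]{\langle#1\rangle}
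\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Shrinking targets for the Weil--Petersson geodesic flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study shrinking targets for the Weil--Petersson geodesic flow on the moduli space of an arbitrary finite type surface. We prove a Khinchin dichotomy and a logarithm law for the approach of a typical geodesic to any point, and to any boundary stratum, of the Deligne--Mumford compactification. In particular, the shortest curve seen by a typical geodesic up to time $T$ has length $T^{-2/3+o(1)}$. We also show that any nested family of measurable targets with non-summable volumes is hit infinitely often by almost every discrete trajectory, for almost every time step. This is the Weil--Petersson counterpart of a theorem of Dowdall and Work on the Teichm\"uller flow. The proofs use no rate of mixing.
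\end{abstract}

\section{Introduction}

Suppose that a flow preserves a probability measure and that $B_1\supset B_2\supset\dotsb$ are measurable sets. If their measures are summable, then a typical orbit lies in $B_n$ at time $n$ only finitely often. The \emph{shrinking target problem} asks for the converse. Mixing alone does not imply it \cite{Fayad}. For geodesic flows it is usually deduced from a spectral gap or from fast decay of correlations.

\paragraph{Moduli space and its two flows.}
Let $\M$ be the moduli space of hyperbolic structures on a surface of finite type, and assume that $N=\dim_\R\M$ is positive. It carries two classical geodesic flows. For the Teichm\"uller flow, Masur \cite{Masur93} proved a logarithm law for excursions to infinity. Dowdall and Work \cite{DW} later solved the discrete shrinking target problem for all nested spherical targets, which include all targets pulled back from $\M$, and deduced logarithm laws for the approach to a point. Their argument rests on the $\mathrm{SL}(2,\R)$ action and its spectral gap \cite{AG}.

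This paper treats the other flow, that of the Weil--Petersson metric $d$. This metric is negatively curved and incomplete, and its completion is the Deligne--Mumford compactification $\Mb$. Write $\vol$ for its volume, $\mu$ for the Liouville probability measure on $T^1\M$, and $\gamma_v$ for the geodesic with initial vector $v$. Burns, Masur and Wilkinson \cite{BMW} proved that the flow is ergodic. However, there is no larger group action. For $N>2$ the flow mixes at most polynomially fast \cite{BMMW1}, and as far as we know no rate of mixing has been established. We show that the expected shrinking target laws hold nevertheless.

\paragraph{Shrinking targets.}
The first theorem places no condition on the shape or location of the targets.

\begin{theorem}\label{thm:discrete}
Let $B_1\supset B_2\supset\dotsb$ be measurable subsets of $\M$. For $\tau>0$ set
\[\hit_\tau=\{v\in T^1\M \mid \gamma_v(n\tau)\in B_n\text{ for infinitely many }n\}.\]
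\begin{enumerate}
\item If $\sum_n\vol(B_n)<\infty$, then $\mu(\hit_\tau)=0$ for every $\tau$.
\item If $\sum_n\vol(B_n)=\infty$, then $\mu(\hit_\tau)=1$ for Lebesgue almost every $\tau$.
\end{enumerate}
\end{theorem}

\begin{remark}
The exceptional set of time steps may depend on the targets, and we do not know whether it is always empty. The remaining results concern continuous time and have no such exception.
\end{remark}

By a \emph{center} we mean a set $Z\subset\Mb$ of one of the following two kinds. Each has an exponent $D=D(Z)$.
\begin{itemize}
\item $Z$ is a single point, representing a surface with $k\ge0$ nodes. Then $D=N+2k$.
\item $Z$ is the closure of a boundary stratum of surfaces with $k\ge1$ nodes. Then $D=4k$.
\end{itemize}

\begin{theorem}\label{thm:khinchin}
Let $Z$ be a center, let $r\colon[0,\infty)\to(0,\infty)$ be non-increasing, and set
\[\hit=\{v\in T^1\M\mid d(\gamma_v(t),Z)<r(t)\text{ for an unbounded set of }t>0\}.\]
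\begin{enumerate}
\item If $\int_0^\infty r(t)^{D-1}\,dt<\infty$, then $\mu(\hit)=0$.
\item If $\int_0^\infty r(t)^{D-1}\,dt=\infty$, then $\mu(\hit)=1$.
\end{enumerate}
\end{theorem}

\paragraph{Logarithm laws.}
Given a center $Z$, define the closest approach and the first hitting time by
\[d_T(v)=\min_{0\le t\le T}d(\gamma_v(t),Z)\qquad\text{and}\qquad t_r(v)=\inf\{t\ge0\mid d(\gamma_v(t),Z)<r\}.\]
As in \cite{DW}, we obtain limits and not only limits superior.

\begin{theorem}\label{thm:loglaw}
Let $Z$ be a center. For $\mu$--almost every $v$ and all sufficiently small $r$,
\[r^{1-D}(\log 1/r)^{-2}\le t_r(v)\le r^{1-D}(\log1/r)^{4}.\]
Consequently
\[\lim_{T\to\infty}\frac{\log d_T(v)}{\log(1/T)}=\frac1{D-1}\qquad\text{and}\qquad\lim_{r\to0}\frac{\log t_r(v)}{\log(1/r)}=D-1.\]
\end{theorem}

The boundary divisors give the Weil--Petersson version of the laws of Sullivan \cite{Sullivan} and Masur \cite{Masur93}. Let $\sys(X)$ be the length of the shortest closed hyperbolic geodesic on $X\in\M$.

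\begin{corollary}\label{cor:systole}
For $\mu$--almost every $v$,
\[\lim_{T\to\infty}\frac{\log\min_{0\le t\le T}\sys(\gamma_v(t))}{\log T}=-\frac23.\]
Moreover, for positive non-increasing $\psi$, the inequality $\sys(\gamma_v(t))<\psi(t)$ has arbitrarily large solutions for almost every $v$ if $\int_0^\infty\psi^{3/2}=\infty$, and for almost no $v$ otherwise.
\end{corollary}

\paragraph{Historical context.}
Sullivan's law for hyperbolic manifolds \cite{Sullivan} was extended to homogeneous spaces by Kleinbock and Margulis \cite{KM}, and to balls around a point by Maucourant \cite{Maucourant}. Kelmer \cite{Kelmer} treated discrete time and arbitrary spherical targets, and \cite{DW} follows his method. Aimino, Nicol and Todd \cite{ANT} treated balls for the Teichm\"uller flow in continuous time. Athreya \cite{Athreya} surveys the subject.

The closest earlier work on the Weil--Petersson flow is that of Gadre and Matheus \cite{GM}. They bound the maximal cusp excursions for metrics of Weil--Petersson type on surfaces. This covers the case $N=2$, where the flow mixes exponentially \cite{BMMW2}. For $N>2$ their bounds are conditional on polynomial mixing. Corollary~\ref{cor:systole} is unconditional and gives the exact law in every dimension.

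Our proof returns to Sullivan's method of shadows. Shadows are badly distorted in general, so we use them only at the ends of \emph{good} segments. These are one-sided versions of the Pesin blocks of \cite{KS,BMW}, and their convergence property is a quantitative form of the convergence of recurrent rays in \cite{BMM}. Restricting attention to times of bounded distortion is a familiar way to prove Borel--Cantelli lemmas for non-uniformly expanding maps; see \cite{Gouezel,GNO}. Near the boundary we use Wolpert's expansions, together with the almost conserved quantities that they yield, as in \cite{BMW,BMMW1}.

The main new step is to show that a geodesic at a good time can be steered into \emph{any} target, however deep in the boundary, with probability comparable to the volume of the target. Ergodicity then supplies enough good times, and no rate is needed.

\paragraph{Outline.}
The facts that we quote are collected in \S\ref{sec:prelims}. We study good segments in \S\ref{sec:good} and segments that end near the boundary in \S\ref{sec:arrival}. These are combined into a quasi-independence estimate in \S\ref{sec:quasi}. Theorems~\ref{thm:discrete} and~\ref{thm:khinchin} are proved in \S\ref{sec:hitting}. The upper bound for hitting times is proved in \S\ref{sec:always}, and the logarithm laws in \S\ref{sec:log}.

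\section{Preliminaries}\label{sec:prelims}

\subsection{Notation}
We write $A\ll B$ or $A=O(B)$ when $|A|\le CB$, and $A\asymp B$ when $A\ll B\ll A$. Implied constants may depend on the surface and on constants, compact sets and base points that have been fixed. They never depend on the variable points $p$ and $q$, on mapping classes, or on times, radii or targets. The Lebesgue measure of $I\subset\R$ is $|I|$.

\subsection{Teichm\"uller space and the Weil--Petersson metric}

Let $\T$ be Teichm\"uller space, and let $\Gamma$ be the mapping class group modulo the finite subgroup that acts trivially. For $B\subset\M=\T/\Gamma$, let $\tilde B$ be its preimage in $\T$. Let $\Tb$ be the metric completion of $\T$, let $\rho$ be the distance to $\Tb\setminus\T$, and put $\T_\epsilon=\{\rho\ge\epsilon\}$. We use the following facts.

\begin{itemize}
\item[(A)] The metric is K\"ahler and has negative sectional curvature. Any two points $p,q\in\T$ are joined by a unique geodesic $[p,q]$ in $\T$, and $\exp_p$ is a diffeomorphism from its domain onto $\T$ \cite{Wol87}.
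\item[(B)] The space $\Tb$ is $\mathrm{CAT}(0)$ and $\Tb/\Gamma=\Mb$ is compact. A geodesic from a point of $\T$ to a point of $\Tb$ lies in $\T$, except possibly for its last point \cite{Masur76,DaW,Wol03,Yamada}.
\item[(C)] For some $\beta>0$ the curvature tensor satisfies $\norm R+\norm{\nabla R}\ll\rho^{-\beta}$ \cite[\S5]{BMW}.
\item[(D)] Almost every geodesic is defined for all time. The geodesic flow $\phi_t$ is Bernoulli, so each $\phi_\tau$ with $\tau>0$ is ergodic \cite{BMW}.
\end{itemize}
By (B), each $\T_\epsilon/\Gamma$ is compact. Hence the curvature on $\T_\epsilon$ lies between two negative constants.

\begin{lemma}\label{lem:compact}
Let $Q\subset\T$ be compact and let $\epsilon,L>0$.
\begin{enumerate}
\item The paths in $\T_\epsilon$ of length at most $L$ that start in $Q$ lie in a compact subset of $\T$.
\item The geodesics with both endpoints in $Q$ lie in a compact subset of $\T$.
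\item A geodesic of length at most $L$ meets $hQ$ for only $O(1)$ elements $h\in\Gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
The closed $\epsilon/2$--neighborhood of a compact subset of $\T_\epsilon$ is compact, being the image of a compact disc bundle under $\exp$. Iterating this gives (1). Geodesics depend continuously on their endpoints, which gives (2). For (3), choose $\delta$ so that the closed $\delta$--neighborhood $Q^+$ of $Q$ is compact, and cut the geodesic into pieces of length at most $\delta$. A piece that meets $hQ$ has its midpoint in $hQ^+$. By proper discontinuity, a point lies in $O(1)$ translates of $Q^+$.
\end{proof}

\subsection{Geometry near the boundary}\label{sec:boundary}

Let $z\in\Tb$ be a point at which exactly the curves $\alpha_1,\dotsc,\alpha_k$ are pinched, with $k\ge1$. For small $r_0\le1$ consider the convex set
\[W=\{x\in\T\mid d(x,z)\le r_0\}.\]
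No other curve is pinched in the closure of $W$. The Dehn twists $\tw_i$ about the $\alpha_i$ generate a finite index subgroup $\{\tw^m\mid m\in\Z^k\}$ of the stabilizer of $z$. Every element outside this stabilizer moves $W$ off itself.

Let $f_i=(2\pi\ell_{\alpha_i})^{1/2}$, where $\ell$ denotes hyperbolic length. Let $n_i$ be the gradient of $f_i$, and let $\ii$ be the complex structure. Each $f_i$ is convex along geodesics \cite{Wol08}. The following expansions of Wolpert \cite{Wol08,Wol12} hold uniformly on $W$; they are also collected in \cite[\S4]{BMW}.
\begin{gather}
\ip{n_i,n_j}=\delta_{ij}+O(f_i^3f_j^3),\qquad \ip{n_i,\ii n_j}=0,\label{eq:pairing}\\
\nabla_Xn_i=\frac3{f_i}\ip{\ii n_i,X}\,\ii n_i+O(f_i^3\norm X),\label{eq:connection}\\
\ip{R(X,Y)Y,X}=-\sum_i\frac6{f_i^2}\big(\ip{X,n_i}\ip{Y,\ii n_i}-\ip{X,\ii n_i}\ip{Y,n_i}\big)^2+O(\norm X^2\norm Y^2).\label{eq:curvature}
\end{gather}
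The last formula says that the complex line through $n_i$ has curvature $-3/(\pi\ell_{\alpha_i})+O(1)$, and that the other components of $R$ in Wolpert's frame are bounded. We take $r_0$ small enough that $\norm{n_i}\le2$.

By twist--length duality \cite{Wol82}, the vector field
\[X_i=\kappa f_i^3\,\ii n_i,\qquad \kappa=1/4\pi^2,\]
generates the Fenchel--Nielsen twist flow about $\alpha_i$. This flow preserves every $f_j$, and its time one map is $\tw_i$, with a suitable choice of direction for the twist.

Finally, in Fenchel--Nielsen coordinates the metric on $W$ is comparable to
\begin{equation}\label{eq:model}
\sum_{i=1}^k\big(df_i^2+f_i^6\,d\vartheta_i^2\big)+|dx|^2,
\end{equation}
where $\vartheta_i$ are the twist angles and $x\in\R^{N-2k}$ lists the other coordinates \cite{Masur76,Wol03,Wol08}. In particular $\rho\asymp\sys^{1/2}$ on $\M$.

\subsection{Jacobians}

Let $S_p$ be the unit sphere at $p\in\T$, with its standard measure $\sigma_p$. Up to a constant factor, $\mu$ is $d\sigma_p\,dp$ over a fundamental domain. Let $J(p,q)$ be the density of volume in polar coordinates about $p$. By (A), every measurable $F\subset\T$ satisfies
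\begin{equation}\label{eq:polar}
\int_F\frac{dq}{J(p,q)}=\int_{S_p}\big|\{s>0\mid\gamma_v(s)\in F\}\big|\,d\sigma_p(v).
\end{equation}

Along a geodesic $\gamma$ from $p$, let $U(s)$ be the shape operator of the sphere of radius $s$ about $p$. Let $\jac=R(\cdot,\gamma')\gamma'$, acting on the normal space. In a parallel frame,
\[U'+U^2+\jac=0,\qquad U\ge0,\qquad \frac d{ds}\log J(p,\gamma(s))=\tr U.\]
By Riccati comparison, $\norm{U(s)}$ is bounded in terms of $\epsilon$ whenever $s\ge1$ and $\gamma(s)\in\T_\epsilon$.

We will use the following observation twice. If $U_1,U_2\ge0$ are symmetric and $\Delta'=-U_1\Delta-\Delta U_2+F$, then
\begin{equation}\label{eq:stable}
\norm{\Delta(s)}\le\norm{\Delta(s_0)}+\int_{s_0}^s\norm F\qquad\text{for }s\ge s_0.
\end{equation}
This follows from variation of constants, since the solutions of $P'=-U_iP$ do not increase in norm.

\subsection{The measures of balls}

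For a center $Z$, put $N_r(Z)=\{X\in\M\mid d(X,Z)<r\}$.

\begin{lemma}\label{lem:volume}
Let $Z$ be a center, and let $V\subset\Mb$ be a fixed neighborhood of a point of $Z$ with exactly $k$ nodes. For small $r$ we have $\vol N_r(Z)\asymp\vol(N_r(Z)\cap V)\asymp r^D$, and
\[\mu\{v\mid\gamma_v([0,1])\text{ meets }N_r(Z)\}\ll r^{D-1}.\]
\end{lemma}
\begin{proof}
The volume form of \eqref{eq:model} is $\prod_if_i^3\,df_i\,d\vartheta_i\,dx$. A ball about a point with $k$ nodes is comparable to $\{f_i\le r,\ |x|\le r\}$, which has volume $\asymp r^{4k+N-2k}$ modulo twists. The $r$--neighborhood of a stratum with $k$ nodes is locally covered by finitely many sets on which $k$ of the functions $f_i$ are $O(r)$. Near a point with exactly $k$ nodes it contains a set $\{f_1,\dotsc,f_k\le cr\}$. This gives the volume estimates. A geodesic that meets $N_r(Z)$ during $[0,1]$ spends time at least $r$ in $N_{2r}(Z)$ during $[0,2]$, so the last claim follows from the invariance of $\mu$.
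\end{proof}

\section{Shrinking targets}\label{sec:targets}

\subsection{Good segments}\label{sec:good}

Given a segment $[p,q]$, let $c(u)$ be its point at distance $u$ from $q$. For $K\ge1$, call $[p,q]$ \emph{$K$--good} if for all $0\le u\le d(p,q)$,
\begin{equation}\label{eq:good}
\rho(c(u))\ge\frac1{K(1+u)}\qquad\text{and}\qquad\big|\{u'\le u\mid c(u')\in\T_{1/K}\}\big|\ge\frac uK-K.
\end{equation}
These conditions are measured from $q$, so they pass to terminal subsegments $[p',q]$. They also make sense for a ray ending at $q$.

For almost every $v$, the backward ray of $v$ is $K$--good for some $K$. The second condition follows from Birkhoff's theorem. The first follows from the Borel--Cantelli lemma, because by Lemma~\ref{lem:volume} the probability of coming within $1/n$ of the boundary during $[-n-1,-n]$ is $O(n^{-3})$.

\begin{lemma}\label{lem:contract}
Fix $K,L\ge1$. There is $c>0$ with the following property. Let $[p,q_0]$ be $K$--good of length $t$, let $q\in\T$ satisfy $d(q,q_0)\le L$, and let $\gamma$ and $\tilde\gamma$ be the geodesics from $p$ to $q_0$ and to $q$.
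\begin{enumerate}
\item We have $d(\gamma(s),\tilde\gamma(s))\ll e^{-c(t-s)}$ for $0\le s\le t-L$.
\item A normal Jacobi field $Y$ along $\gamma$ with $Y(0)=0$ satisfies $\norm{Y(s)}\ll e^{-c(t-s)}\norm{Y(t)}$.
\item Fix a compact set $Q_0\subset\T$ and any $u$ that is large in terms of $K$ and $L$. There are a compact set $Q\subset\T$ and a constant $K_1$ such that, if $q_0\in Q_0$ and $t\ge u$, then $y=\tilde\gamma(t-u)$ lies in $Q$ and $[p,y]$ is $K_1$--good.
\end{enumerate}
\end{lemma}
\begin{proof}
The function $F(s)=d(\gamma(s),\tilde\gamma(s))$ is convex, with $F(0)=0$ and $F(t-L)\le4L$. Hence $0\le F'\le1/2$ on $[0,t-9L]$. We may assume that $F>0$ for $s>0$.

Let $e$ be the unit tangent of the geodesic from $\gamma(s)$ to $\tilde\gamma(s)$. The distance from $p$ is convex along this geodesic and has equal values at its ends. So $\ip{\gamma',e}\le0\le\ip{\tilde\gamma',e}$. Since $F'=\ip{\tilde\gamma',e}-\ip{\gamma',e}$, we get $|\ip{\gamma',e}|\le F'$. By the second variation formula,
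\[F''=\int\big(\norm{\nabla_eP}^2-\ip{R(P,e)e,P}\big),\]
where $P$ is the normal part of the variation field along the connecting geodesic. Its initial value satisfies $\norm{P(0)}^2\ge1-(F')^2$.

Suppose that $s\le t-9L$ and $\gamma(s)\in\T_{1/2K}$. The initial piece of the connecting geodesic of length $l=\min(F,1/4K)$ lies in $\T_{1/4K}$, where the curvature is at most some $-a^2<0$. The integrand is non-negative everywhere, so
\[F''\ge a\tanh(al)\norm{P(0)}^2\gg F.\]
As $F'\ge0$, the function $F$ grows by a definite factor over every subinterval of $[0,t-9L]$ of length $1/2K$ on which $\gamma$ lies in $\T_{1/2K}$. By \eqref{eq:good}, the interval $[s,t-9L]$ contains at least $c'(t-s)-O(1)$ disjoint such intervals, for some $c'>0$. This proves (1). The same argument applied to $\norm Y$ proves (2).

For (3), take $u\ge L$ so large that the bound in (1) is at most $1/(2K(1+u'))$ whenever $u'=t-s\ge u$. Then $[p,y]$ inherits \eqref{eq:good} from $[p,q_0]$, with a larger constant. Moreover $y$ is joined to $q_0$ by a path of length at most $u+1$ in $\T_{1/(2K(1+u))}$, so Lemma~\ref{lem:compact}(1) applies.
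\end{proof}

The next lemma gives bounded distortion over arbitrary compact sets, and not only over small balls.

\begin{lemma}\label{lem:distortion}
Fix $K$ and a compact set $Q_0\subset\T$. There is $K'$ such that, if $q_0,q\in Q_0$ and $[p,q_0]$ is $K$--good, then $[p,q]$ is $K'$--good. If in addition both segments have length at least $1$, then $J(p,q)\asymp J(p,q_0)$.
\end{lemma}
\begin{proof}
If $d(p,q_0)$ is bounded, then $p$ lies in a fixed compact set by Lemma~\ref{lem:compact}(1), and both claims are clear. So assume that $d(p,q_0)$ is large.

Parametrize $[q_0,q]$ as $q_\lambda$ with $0\le\lambda\le1$. These points lie in a fixed compact set. By Lemma~\ref{lem:contract}(3), each segment $[p,q_\lambda]$ consists of a $K_1$--good segment followed by a segment joining two points of a fixed compact set. By Lemma~\ref{lem:compact}(2), all of them are $K'$--good for a single $K'$.

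Let $\gamma_\lambda$ parametrize $[p,q_\lambda]$ by arclength, let $t_\lambda$ be its length, and put $u=t_\lambda-s$. The field $Y=\partial_\lambda\gamma_\lambda$ is a normal Jacobi field that vanishes at $p$. Both $\norm{Y(t_\lambda)}$ and $\partial_\lambda t_\lambda$ are bounded. By Lemma~\ref{lem:contract}(2) we have $\norm{Y(s)}\ll e^{-cu}$, and by convexity $\norm{Y'(0)}\le\norm{Y(1)}\ll e^{-ct_\lambda}$. By (C) and \eqref{eq:good}, we have $\norm R+\norm{\nabla R}\ll(1+u)^\beta$ at $\gamma_\lambda(s)$.

Choose orthonormal frames $e_0=\gamma_\lambda',e_1,\dotsc,e_{N-1}$ that are parallel along each $\gamma_\lambda$ and satisfy $\norm{\nabla_\lambda e_j}\le\norm{Y'(0)}$ at $p$. Since $\nabla_s\nabla_\lambda e_j=R(\gamma_\lambda',Y)e_j$,
\[\norm{\nabla_\lambda e_j(s)}\le\norm{Y'(0)}+\int_0^s\norm R\norm Y\ll(1+u)^\beta e^{-cu}.\]
In these frames, therefore, $\norm{\partial_\lambda\jac(s)}\ll(1+u)^{2\beta}e^{-cu}$.

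The matrix $\Delta=\partial_\lambda U$ tends to $0$ as $s\to0$ and satisfies $\Delta'=-U\Delta-\Delta U-\partial_\lambda\jac$. By \eqref{eq:stable}, $\norm{\Delta(s)}\ll e^{-cu/2}$. Hence
\[\frac d{d\lambda}\log J(p,q_\lambda)=\tr U(t_\lambda)\,\partial_\lambda t_\lambda+\int_0^{t_\lambda}\tr\Delta(s)\,ds=O(1).\qedhere\]
\end{proof}

\subsection{Arriving near the boundary}\label{sec:arrival}

Lemma~\ref{lem:distortion} fails near the boundary. A segment that ends at a point with small $f_1,\dotsc,f_k$ picks up a factor of about $\prod f_i^{-2}$ in its Jacobian. We now show that this loss is exactly offset by the number of Dehn twist translates of the endpoint that can be reached at the same cost.

\begin{proposition}\label{prop:arrival}
Fix $z\in\Tb$ and a compact set $Q\subset\T$ with $d(z,Q)\ge2$. There are a neighborhood $V$ of the image of $z$ in $\Mb$, a measurable set $E\subset\T$ within distance $1$ of $z$, and a function $w\colon E\to(0,\infty)$ with the following properties.
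\begin{enumerate}
\item Every measurable $B\subset\M$ satisfies $\displaystyle\int_{E\cap\tilde B}\frac{dq}{w(q)}\asymp\vol(B\cap V)$.
\item If $q\in E$ and $[p,q]$ contains a point $y\in Q$ with $d(p,y)\ge1$, then $J(p,q)\asymp J(p,y)\,w(q)$.
\item If $z\notin\T$, then $E\subset W$, and along the part of any such segment that lies in $W$ each $f_i$ decreases at a rate bounded away from zero.
\end{enumerate}
\end{proposition}
\begin{proof}
If $z\in\T$, let $E$ be a small ball about $z$, let $V$ be its image, and let $w=1$. Then (1) is clear. Claim (2) holds because $[y,q]$ has bounded length and lies in a compact set, where $\tr U$ is bounded. From now on $z\notin\T$, and we use the notation of \S\ref{sec:boundary}.

\medskip\noindent\emph{Step 1: twisting functions.}
Consider the twist-invariant $1$--forms $\beta_i=f_i^{-3}\ip{\ii n_i,\cdot}$ on $W$. By \eqref{eq:connection},
\[(\nabla_X\beta_i)(Y)=-3f_i^{-4}\big(\ip{n_i,X}\ip{\ii n_i,Y}+\ip{\ii n_i,X}\ip{n_i,Y}\big)+O(\norm X\norm Y).\]
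The main term is symmetric, so $d\beta_i$ is bounded. Fix $x_0\in W$ and define $\theta_i(x)=\int_{[x_0,x]}\beta_i$. The geodesic cone from $x_0$ over a path $c\subset W$ lies in $W$, and by convexity its area is $O(\operatorname{length}c)$. So if $c$ runs from $x$ to $x'$, Stokes' theorem gives
\begin{equation}\label{eq:stokes}
\int_c\beta_i=\theta_i(x')-\theta_i(x)+O(\operatorname{length}c).
\end{equation}

We claim that for all $q\in W$ and $m\in\Z^k$,
\begin{equation}\label{eq:twist}
\theta_i(\tw^mq)=\theta_i(q)+\kappa m_i+O(1).
\end{equation}
Join $q$ to $\tw^mq$ as follows. Go along $[q,z]$ to a point $q'$ close to $z$. Follow each field $X_j$ for time $m_j$, arriving at $\tw^mq'$. Return along $\tw^m[q',q]$. The integrals of $\beta_i$ over the first and last parts cancel. By \eqref{eq:pairing}, $\beta_i(X_j)=\kappa\delta_{ij}+O(f_j^6)$ and $\norm{X_j}\ll f_j^3$. So as $q'\to z$, the length of the middle part tends to $0$ and its integral tends to $\kappa m_i$. Now \eqref{eq:stokes} gives \eqref{eq:twist}.

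\medskip\noindent\emph{Step 2: the set $E$ and claim (3).}
By (B), the points of the segments $[y,z]$, $y\in Q$, at distance at least $r_0/2$ from $z$ form a compact subset of $\T$. By convexity, $[y,q]$ stays within $d(q,z)$ of $[y,z]$. Hence there is a compact set $Q^*\subset\T$ such that, for all small $\eta$, all $y\in Q$ and all $q\in\T$ with $d(q,z)<\eta$, the segment $[y,q]$ lies in $Q^*$ until it enters $W$. Let $c_1>0$ be a lower bound for the $f_i$ on $Q^*$, and take $\eta\le c_1/16$.

Parametrize the rest of the segment as $\gamma\colon[0,l]\to W$, so that $l\le2r_0$ and $\gamma(l)=q$. Fix $i$, drop it from the notation, and put
\[a=\ip{n,\gamma'}=f',\qquad b=\ip{\ii n,\gamma'},\qquad \varsigma=(a^2+b^2)^{1/2}.\]
Since $\ii$ is parallel, \eqref{eq:connection} gives
\begin{equation}\label{eq:ode}
a'=\frac{3b^2}f+O(f^3),\qquad b'=-\frac{3ab}f+O(f^3).
\end{equation}
Consequently $\varsigma'=O(f^3)$ and $(f^3b)'=O(f^6)$. The constants here do not depend on $Q$ and do not grow when $r_0$ is decreased.

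We have $c_1\le f(0)\le2r_0$ and $f(l)\le2\eta\le f(0)/2$. By convexity, $f\le f(0)$ on $[0,l]$ and $\varsigma(0)\ge-a(0)\ge f(0)/4r_0$. The total variation of $\varsigma$ is $O(r_0f(0)^3)$, which is at most $f(0)/8r_0$ if $r_0$ was chosen small enough. Thus $\varsigma\ge2c_2$ on $[0,l]$, where $c_2=c_1/16r_0$.

Let $f$ attain its minimum $\epsilon\le f(l)$ at time $s_*$. Since $f$ is monotone on each side of $s_*$, integrating $(f^3b)'=O(f^6)$ gives
\begin{equation}\label{eq:clairaut}
f^3b=\epsilon^3b(s_*)+O(f^6).
\end{equation}
Therefore
\[\int_\gamma\beta=\int_0^l\frac b{f^3}=\epsilon^3b(s_*)\int_0^lf^{-6}+O(1).\]
As $|f'|\le2$, we have $s_*\ge c_1/4\ge\epsilon$, and $f\le3\epsilon$ on $[s_*-\epsilon,s_*]$. So $\int_0^lf^{-6}\gg\epsilon^{-5}$. The function $\theta$ is bounded on $Q^*\cap W$, so \eqref{eq:stokes} yields
\[|b(s_*)|\ll f(q)^2\big(|\theta(q)|+1\big).\]

Now define
\[E=\{q\in\T\mid d(q,z)<\eta\text{ and }|\theta_i(q)|\le c_3f_i(q)^{-2}\text{ for all }i\},\qquad w(q)=\prod_if_i(q)^{-2}.\]
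For $q\in E$ we get $|b(s_*)|\ll c_3+\eta^2$. Choose $c_3$ and then $\eta$ so small that this forces $|b(s_*)|\le c_2$. Then $|a(s_*)|\ge c_2$, so the minimum is not attained in the interior of $[0,l]$. Hence $s_*=l$ and $a(l)\le-c_2$. By convexity $a\le-c_2$ on all of $[0,l]$, which is (3).

\medskip\noindent\emph{Step 3: claim (2).}
Restore the indices, and put $\epsilon_i=f_i(q)$. The vectors $\xi_i=b_in_i-a_i\ii n_i$ are normal to $\gamma$. By \eqref{eq:connection} and \eqref{eq:ode}, the main terms in their covariant derivatives cancel, leaving $\xi_i'=O(f_i^3)$. Let $e_i=\xi_i/\norm{\xi_i}$. Using $\varsigma_i\ge2c_2$, \eqref{eq:pairing} and \eqref{eq:curvature}, we obtain
\[e_i'=O(f_i^3),\qquad\ip{e_i,e_j}=O(f_i^3f_j^3)\ \ (i\ne j),\qquad\jac=-\sum_i\frac{6\varsigma_i^2}{f_i^2}\,e_i\otimes e_i+O(1).\]
We compare $U$ with the non-negative operator
\[\bar U=\sum_i\zeta_i\,e_i\otimes e_i,\qquad\zeta_i=-\frac{2a_i}{f_i}>0.\]
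By \eqref{eq:ode}, $\zeta_i'+\zeta_i^2=6(a_i^2-b_i^2)/f_i^2+O(1)$. By \eqref{eq:clairaut}, $|b_i|\ll(\epsilon_i/f_i)^3+f_i^3$. Therefore
\[\norm{\bar U'+\bar U^2+\jac}\ll1+\sum_i\frac{b_i^2}{f_i^2}\ll1+\sum_i\frac{\epsilon_i^6}{f_i^8}.\]
The difference $\Delta=U-\bar U$ is bounded at $\gamma(0)\in Q^*$ and satisfies
\[\Delta'=-U\Delta-\Delta\bar U-(\bar U'+\bar U^2+\jac).\]
Since $f_i'\le-c_2$, estimate \eqref{eq:stable} gives $\norm\Delta\ll1+\sum_i\epsilon_i^6/f_i^7$. Integrating once more gives $\int_0^l\norm\Delta\ll1$. Hence
\[\int_0^l\tr U=\sum_i\int_0^l\zeta_i+O(1)=\sum_i2\log\frac{f_i(\gamma(0))}{f_i(q)}+O(1)=\log w(q)+O(1).\]
The part of the segment from $y$ to $\gamma(0)$ has bounded length and lies in $Q^*$, so it contributes $O(1)$ to $\int\tr U$. This proves (2).

\medskip\noindent\emph{Step 4: claim (1).}
The twists preserve $d(\cdot,z)$ and each $f_i$. Decrease $\eta$ so that $c_3f_i^{-2}$ is much larger than the error in \eqref{eq:twist} whenever $d(q,z)<\eta$. For each such $q$, the number of $m\in\Z^k$ with $\tw^mq\in E$ is then $\asymp w(q)$. So the integral in (1) is comparable to the volume of the quotient of $\{q\in\tilde B\mid d(q,z)<\eta\}$ by the twist group. That group has finite index in the stabilizer of $z$. Hence (1) holds with $V$ the image of the ball of radius $\eta$ about $z$.
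\end{proof}

\subsection{Quasi-independence}\label{sec:quasi}

Fix $o\in\T$ and $\delta\le1/2$ such that the closed ball of radius $2\delta$ about $o$ is compact and disjoint from its other $\Gamma$--translates. Let $B(ho,\delta)$ denote the ball of radius $\delta$ about $ho$. Fix $K_0$ and a set $\Lambda\subset T^1\M$ of positive measure whose vectors are based in the image of $B(o,\delta)$ and have $K_0$--good backward rays. By Lemma~\ref{lem:distortion} we can fix $K$ such that $[p,ho]$ is $K$--good whenever $[p,q]$ is $K_0$--good for some $q\in B(ho,\delta)$.

For $p\in\T$ and $h\in\Gamma$ put
\[|h|_p=d(p,ho),\qquad\omega_p(h)=\frac1{J(p,ho)},\qquad O_p(h)=\{v\in S_p\mid\gamma_v\text{ meets }B(ho,\delta)\}.\]
Let $\Gamma_p$ be the set of $h$ such that $|h|_p\ge2$ and $[p,ho]$ is $K$--good. For $v\in S_p$, let $n(v,T)$ be the number of $h\in\Gamma_p$ with $|h|_p\le T$ and $v\in O_p(h)$.

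\begin{lemma}\label{lem:weights}
\begin{enumerate}
\item Fix $K'$. For any $p$ and any interval $I\subset[2,\infty)$, the sum of $\omega_p(h)$ over all $h$ such that $|h|_p\in I$ and $[p,ho]$ is $K'$--good is $O(|I|+1)$.
\item If $h\in\Gamma_p$, then $\sigma_p(O_p(h))\ll\omega_p(h)$.
\item If $I\subset[2,\infty)$ is an interval with $|I|\ge2$, then $\displaystyle\int_\M\sum_{h\in\Gamma_p,\ |h|_p\in I}\omega_p(h)\,dp\gg|I|$.
\item There is $c_0>0$ such that almost every $v$ has $n(v,T)\ge c_0T$ for all large $T$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $[p,ho]$ is $K'$--good and $|h|_p\ge2$, Lemma~\ref{lem:distortion} shows that the integrals of $1/J(p,\cdot)$ over $B(ho,\delta)$ and over $B(ho,2\delta)$ are both $\asymp\omega_p(h)$. These balls are disjoint for distinct $h$, so \eqref{eq:polar} gives (1). A geodesic that meets $B(ho,\delta)$ spends time at least $\delta$ in $B(ho,2\delta)$, so \eqref{eq:polar} also gives (2).

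Suppose that $v\in S_p$, that $s\ge2+\delta$, and that $\phi_sv$ projects into $\Lambda$. Then $\gamma_v(s)\in B(ho,\delta)$ for some $h\in\Gamma_p$ with $\big||h|_p-s\big|\le\delta$. Integrate over $v$, and over $s$ in the interval obtained by removing $\delta$ from both ends of $I$. Since $\mu(\phi_{-s}\Lambda)=\mu(\Lambda)>0$, formula \eqref{eq:polar} gives (3). Each $h$ accounts for a set of times $s$ of measure at most $2\delta$, so Birkhoff's theorem gives (4).
\end{proof}

Now fix $z\in\Tb$ and put $L=d(o,z)+2$. Apply Lemma~\ref{lem:contract}(3) with $Q_0=\{o\}$ and some $u\ge L+3$, obtaining $Q$ and $K_1$. When $d(q,z)\le1$, the point $y$ of that lemma has $d(y,q)\ge3$. So we may remove from $Q$ the points at distance less than $2$ from $z$. Proposition~\ref{prop:arrival} then provides $V$, $E$ and $w$. Put $t_1=\diam(Q\cup\{o\})+2$.

Call a segment $[p,q]$ \emph{regular}, with \emph{witness} $h\in\Gamma$, if $q\in hE$ and the segment contains a point $y\in hQ$ such that $d(p,y)\ge t_1$ and $[p,y]$ is $K_1$--good. This notion is $\Gamma$--invariant, and $d(y,q)$ is bounded. Hence, for a suitable constant $t_2$:
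\begin{itemize}
\item[(R1)] A terminal subsegment of a regular segment is regular if its length is at least $t_2$.
\item[(R2)] If $h\in\Gamma_p$ and $|h|_p\ge t_2$, then $[p,q]$ is regular with witness $h$ for every $q\in hE$.
\item[(R3)] Given a geodesic $\gamma$ and a time interval $I$ with $|I|\le1$, only $O(1)$ elements $h$ witness the regularity of some $\gamma([0,s])$ with $s\in I$.
\end{itemize}
Here (R2) is Lemma~\ref{lem:contract}(3), and (R3) is Lemma~\ref{lem:compact}(3).

For measurable $B\subset\M$ and an interval $I$, define
\[\nu_p(B,I)=\int_I\sigma_p\{v\mid\gamma_v([0,s])\text{ is regular and ends in }\tilde B\}\,ds.\]
By \eqref{eq:polar}, this is the integral of $1/J(p,q)$ over the $q\in\tilde B$ such that $d(p,q)\in I$ and $[p,q]$ is regular. The upper bound below holds for every $p$. It will take the place of a mixing estimate.

\begin{proposition}\label{prop:quasi}
There is $t_3\ge t_2$ such that the following hold for every measurable $B\subset V\cap\M$.
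\begin{enumerate}
\item If $p\in\T$ and $|I|\ge1$, then $\nu_p(B,I)\ll|I|\vol(B)$.
\item If $h\in\Gamma_p$ and $|h|_p\ge t_2$, then $\displaystyle\int_{hE\cap\tilde B}\frac{dq}{J(p,q)}\gg\omega_p(h)\vol(B)$.
\item If $I\subset[t_3,\infty)$ and $|I|\ge t_3$, then $\displaystyle\int_\M\nu_p(B,I)\,dp\gg|I|\vol(B)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $[p,q]$ be regular with witness $h$ and intermediate point $y$. Then $|h|_p\ge2$, and $|h|_p$ is within $L$ of $d(p,q)$. Lemma~\ref{lem:distortion}, applied to $Q\cup\{o\}$, shows that $[p,ho]$ is $K_2$--good for a fixed $K_2$ and that $J(p,y)\asymp J(p,ho)$. With Proposition~\ref{prop:arrival}(2), this gives
\[\frac1{J(p,q)}\asymp\frac{\omega_p(h)}{w(h^{-1}q)}.\]
By Proposition~\ref{prop:arrival}(1), the endpoints with witness $h$ contribute $O(\omega_p(h)\vol(B))$ to $\nu_p(B,I)$. Summing over $h$ with Lemma~\ref{lem:weights}(1) proves (1). The same formula and (R2) prove (2).

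For (3), sum (2) over the $h\in\Gamma_p$ such that $[|h|_p-L,|h|_p+L]\subset I$. By (R3), each $q$ is counted $O(1)$ times. Now integrate over $p$ and apply Lemma~\ref{lem:weights}(3).
\end{proof}

\subsection{Hitting the targets}\label{sec:hitting}

We use a standard second moment argument.

\begin{lemma}\label{lem:moment}
Let $X_n\ge0$ be uniformly bounded random variables, and let $p_n\ge0$ satisfy $\sum p_n=\infty$. Suppose that $c\,p_n\le\mathbb EX_n\le Cp_n$ for all large $n$, and that $\mathbb E(X_nX_{n+j})\le Cp_np_{n+j}$ for all large $n$ and all $j\ge j_0$. Then $\sum X_n=\infty$ with probability at least $c^2/4C$.
\end{lemma}
\begin{proof}
Discard finitely many terms, and let $P_M=\sum_{n\le M}p_n$. The sum $\sum_{n\le M}X_n$ has mean at least $cP_M$ and second moment at most $CP_M^2+O(P_M)$. By the Paley--Zygmund inequality, it is at least $cP_M/2$ with probability at least $c^2/4C-o(1)$.
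\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:discrete}]
Part (1) is the Borel--Cantelli lemma. For (2), cover the compact space $\Mb$ by finitely many of the neighborhoods $V$ from \S\ref{sec:quasi}. For one of them $\sum\vol(B_n\cap V)=\infty$, so we may assume that $B_1\subset V$.

Let $I\subset(0,\infty)$ be a compact interval. Choose $\tau\in I$ uniformly, and independently choose $v$ with law $\mu$. Let $X_n$ be the indicator of the event that $\gamma_v([0,n\tau])$ is regular and ends in $B_n$. By invariance of $\mu$ we have $\mathbb EX_n\ll\vol(B_n)$. Substituting $s=n\tau$ and using Proposition~\ref{prop:quasi}(3), we get for large $n$
\[\mathbb EX_n\asymp\frac1{n|I|}\int_\M\nu_p(B_n,nI)\,dp\gg\vol(B_n).\]

Let $j$ be so large that $j|I|\ge1$ and $j\min I\ge t_2$. Suppose that $X_nX_{n+j}=1$. Then $v'=\phi_{n\tau}v$ is based in $B_n$, and by (R1) the segment $\gamma_{v'}([0,j\tau])$ is regular and ends in $B_{n+j}$. For each $\tau$, the vector $v'$ has law $\mu$. So by Proposition~\ref{prop:quasi}(1),
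\[\mathbb E(X_nX_{n+j})\ll\frac1{j|I|}\int_{B_n}\nu_p(B_{n+j},jI)\,dp\ll\vol(B_n)\vol(B_{n+j}).\]
The implied constants do not depend on $I$. Lemma~\ref{lem:moment} therefore gives $c>0$ such that
\[\int_I\mu(\hit_\tau)\,d\tau\ge c|I|\qquad\text{for every }I.\]
By Lebesgue's differentiation theorem, $\mu(\hit_\tau)>0$ for almost every $\tau$. The targets are nested, so $\phi_\tau\hit_\tau\subset\hit_\tau$. Since $\phi_\tau$ is ergodic, $\mu(\hit_\tau)=1$ for these $\tau$.
\end{proof}

For the rest of this section, fix a center $Z$. Carry out the construction of \S\ref{sec:quasi} at a lift $z$ of a point of $Z$ with exactly $k$ nodes. Write $A_r=N_r(Z)\cap V$, so that $\vol(A_r)\asymp r^D$ for small $r$ by Lemma~\ref{lem:volume}.

\begin{lemma}\label{lem:dwell}
Let $r$ be small, let $\gamma$ be a geodesic, and let $h\in\Gamma$. Consider the times $s$ such that $\gamma([0,s])$ is regular with witness $h$ and ends in $\tilde A_r$. They form a set of diameter $O(r)$.
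\end{lemma}
\begin{proof}
We may assume that $h$ is the identity. If $k=0$, then $E$ is a small ball about $z$, so all the endpoints lie within $r$ of $z$. If $k\ge1$, then $\alpha_1$ is pinched at every lift of a point of $Z$ in the closure of $W$. So $f_1\le2r$ on $E\cap\tilde A_r$. Given two of the times, $\gamma$ lies in the convex set $W$ between them, and there $f_1$ decreases at a definite rate by Proposition~\ref{prop:arrival}(3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:khinchin}]
Part (1) follows from Lemma~\ref{lem:volume} and the Borel--Cantelli lemma. For (2), we may replace $r$ by its minimum with a small constant. Put $I_n=[nt_3,(n+1)t_3]$ and $r_n=r((n+1)t_3)$, so that $\sum r_n^{D-1}=\infty$. Define
\[X_n(v)=r_n^{-1}\,\big|\{s\in I_n\mid\gamma_v([0,s])\text{ is regular and ends in }A_{r_n}\}\big|.\]
These variables are uniformly bounded, by (R3) and Lemma~\ref{lem:dwell}. Proposition~\ref{prop:quasi} gives $\mathbb EX_n\asymp r_n^{D-1}$ for $n\ge1$. For $j\ge2$, invariance of $\mu$, (R1) and Proposition~\ref{prop:quasi}(1) give
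\[\mathbb E(X_nX_{n+j})\ll\frac1{r_nr_{n+j}}\int_{I_n}\int_{A_{r_n}}\nu_p(A_{r_{n+j}},I_{n+j}-s)\,dp\,ds\ll r_n^{D-1}r_{n+j}^{D-1}.\]
So $\mu(\hit)>0$ by Lemma~\ref{lem:moment}. Since $r$ is non-increasing, $\phi_t\hit\subset\hit$ for $t\ge0$. Ergodicity gives $\mu(\hit)=1$.
\end{proof}

\subsection{Always hitting the targets}\label{sec:always}

A positive probability of hitting is not enough to bound $t_r$ for all small $r$. We show instead that a geodesic that avoids $N_{2r}(Z)$ is unlikely to have many good times.

\begin{proposition}\label{prop:always}
Let $r$ be small, let $T>0$, and let $p\in\T$. Let $F$ be the set of $v\in S_p$ such that $\gamma_v$ is defined on $[0,T]$ and its projection avoids $N_{2r}(Z)$ during that time. Then
\[\int_Fn(v,T)\,d\sigma_p(v)\ll r^{1-D}\log(1/r).\]
\end{proposition}
\begin{proof}
Let $\mathcal H$ be the set of $h\in\Gamma_p$ such that $t_2\le|h|_p\le T$ and $O_p(h)$ meets $F$. By Lemma~\ref{lem:weights}(1) and (2), the integral is $O(1+\sum_{h\in\mathcal H}\omega_p(h))$.

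For $h\in\mathcal H$, let $H(h)$ be the set of $v\in S_p$ such that $\gamma_v$ meets $hE\cap\tilde A_r$. By (R2) and Lemma~\ref{lem:dwell}, a geodesic from $p$ spends time $O(r)$ in this set. So \eqref{eq:polar} and Proposition~\ref{prop:quasi}(2) give
\[\sigma_p(H(h))\gg r^{D-1}\omega_p(h).\]
It remains to show that each $v$ lies in $H(h)$ for only $O(\log1/r)$ elements $h\in\mathcal H$.

Suppose that $v\in H(h)\cap H(h')$, where $h,h'\in\mathcal H$ and $|h'|_p-|h|_p\ge C\log(1/r)$ for a large constant $C$. Then $\gamma_v(s)\in\tilde A_r$ for some $s\le|h|_p+L\le T$. Choose $v'\in O_p(h')\cap F$. Both $\gamma_v$ and $\gamma_{v'}$ pass within $L$ of $h'o$, and $[p,h'o]$ is $K$--good. By Lemma~\ref{lem:contract}(1),
\[d(\gamma_v(s),\gamma_{v'}(s))\ll e^{-c(|h'|_p-s)},\]
which is less than $r$ if $C$ is large enough. Then $\gamma_{v'}(s)$ projects into $N_{2r}(Z)$, contradicting $v'\in F$.

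So, for fixed $v$, the numbers $|h|_p$ with $h\in\mathcal H$ and $v\in H(h)$ lie in an interval of length $C\log(1/r)$. By (R2) and (R3), there are $O(\log1/r)$ such elements.
\end{proof}

\section{Logarithm laws}\label{sec:log}

\begin{proof}[Proof of Theorem~\ref{thm:loglaw}]
Put $r_j=2^{-j}$ and $T_j=j^3r_j^{1-D}$. Integrate Proposition~\ref{prop:always} over $p$ and apply Markov's inequality. This gives
\[\mu\{v\mid t_{2r_j}(v)>T_j\text{ and }n(v,T_j)\ge c_0T_j\}\ll\frac{j\,r_j^{1-D}}{T_j}=j^{-2}.\]
By the Borel--Cantelli lemma and Lemma~\ref{lem:weights}(4), almost every $v$ satisfies $t_{2r_j}(v)\le T_j$ for all large $j$.

In the other direction, Lemma~\ref{lem:volume} gives
\[\mu\{v\mid t_{r_j}(v)\le j^{-3/2}r_j^{1-D}\}\ll j^{-3/2}+r_j^{D-1},\]
which is summable. So almost every $v$ satisfies $t_{r_j}(v)>j^{-3/2}r_j^{1-D}$ for all large $j$.

Since $t_r$ is monotone in $r$, these estimates give the stated bounds for all small $r$, and hence the limit for $t_r$. The limit for $d_T$ follows, because $t_r<T$ implies $d_T<r$, while $t_r>T$ implies $d_T\ge r$.
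\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:systole}]
The boundary of $\M$ is the union of finitely many centers with $k=1$, each of exponent $D=4$. The distance to the boundary is comparable to $\sys^{1/2}$. The limit therefore follows from Theorem~\ref{thm:loglaw}. The dichotomy follows from Theorem~\ref{thm:khinchin}, applied with $r$ a constant multiple of $\psi^{1/2}$.
\end{proof}

\end{document}
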